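# Stability and width of dark nonlocal solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove orbital stability of one-dimensional dark solitons in a defocusing medium with exponential response, for every degree of nonlocality $\sigma$. The result covers the black soliton and the set of least-energy gray solitons at every momentum in $(0,\pi)$. We also obtain stable families for Gaussian responses of any width, and stable shallow solitons for rectangular responses with $\sigma\le3.7$. For responses with monotone spectrum, the width of the black soliton equals the inverse Landau velocity up to absolute constants. It grows as $\sigma^{1/2}$ for the exponential response and as $\sigma/\sqrt{\ln\sigma}$ for the Gaussian.

---

A dark soliton is a notch in a uniform beam which travels without spreading, because self-defocusing offsets diffraction [1]. In a local Kerr medium it has the form

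$$u=\sqrt{1-v^2}\,\tanh\big[\sqrt{1-v^2}\,(x-vz)\big]+iv ,\tag{1}$$

where $v$ is the transverse velocity. These solutions are stable. The gray ones minimize the energy at fixed momentum $p\in(0,\pi)$, and the black one, $v=0$, corresponds to $p=\pi$ [2,3]. In thermal media and liquid crystals the index change is an average of the intensity over a distance $\sigma$. Exact solutions survive in the weakly nonlocal approximation [4]. For general $\sigma$, Kong, Wang, Bang and Krolikowski [5] obtained approximate relations between the soliton parameters from a tanh ansatz and a rectangular response. They noted that the ansatz misses the intensity overshoot, and that its width law $\sigma^{1/3}$ conflicts with the law $\sigma$ of the linear highly nonlocal model.

Numerical studies indicate that nonlocal dark solitons are stable [6–8]. De Laire and López-Martínez proved their existence for almost every velocity below the Landau velocity [8,9], and studied symmetry, loss of monotonicity and black solitons [10]. The closest stability theorem is that of de Laire and Mennuni [11]. It concerns gray solitons and requires the Landau and sound velocities to coincide, which excludes strong nonlocality. It also requires a concave energy–momentum curve. Concavity is deduced there from a reflection inequality which fails for every nonnegative integrable response.

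In this work we prove stability without these hypotheses. For the exponential response we treat every $\sigma$ and every momentum, including the black soliton. We also determine the true growth of the width. No ansatz for the soliton is used.

After removal of the background phase, the beam obeys

$$iu_z+\tfrac12u_{xx}+Uu=0,\qquad U=R*\eta,\qquad \eta=1-|u|^2 .\tag{2}$$

We assume that $R\ge0$ is even, with $\int R=1$ and $\int x^2R<\infty$, and that its Fourier transform satisfies

$$\hat R(k)+k^2/6>0\quad\text{for all }k .\tag{3}$$

This holds for all $\sigma$ for the exponential response, $\hat R=(1+\sigma^2k^2)^{-1}$, and the Gaussian, $\hat R=e^{-\sigma^2k^2/4}$. For the rectangular response, $\hat R=\sin(\sigma k)/\sigma k$, it holds if $6\sigma^2$ is below the least positive value of $-t^3/\sin t$. That value is about $84.2$, reached at $\tan t=t/3$, so $\sigma\le3.7$ suffices. The Landau velocity $v_L>0$ is defined by

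$$v_L^2=\min_k\,[k^2/4+\hat R(k)],\tag{4}$$

and $k_0\ge0$ denotes a minimum point.

Primes denote $x$-derivatives, and $\|\cdot\|$ is the $L^2$ norm. We use the following result of de Laire [12]. Every input with $u',\eta\in L^2$ generates a unique global solution, with $u(\cdot,z)-u(\cdot,0)$ continuous in $H^1$. This solution conserves the energy and the untwisted momentum of [3],

$$E=\tfrac12\|u'\|^2+V(\eta),\qquad [P]=\lim_{L\to\infty}\Big(\int_{-L}^L\operatorname{Im}(\bar uu')-\arg u\Big|_{-L}^{L}\Big)\ \bmod 2\pi,\tag{5}$$

where $V(\eta)=\frac12\int\eta\,R*\eta$. Both are continuous for the distance

$$d(u,\tilde u)=\|u'-\tilde u'\|+\|\eta-\tilde\eta\|+\max_{|x|\le1}|u-\tilde u| .$$

A set $\mathcal S$ is *orbitally stable* if $\sup_z\inf_y d(u(\cdot+y,z),\mathcal S)\to0$ as $d(u(\cdot,0),\mathcal S)\to0$.

Write $A=|u|$, $\rho=A^2$, and

$$F(\eta)=\tfrac12\|A'\|^2+V(\eta),\qquad G(\eta)=\int\eta^2/\rho .$$

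Always $E\ge F$. If $u=Ae^{i\theta}$ has no zeros, then $P=-\int\eta\theta'$ is a real representative of $[P]$, and

$$E=F+\frac{P^2}{2G}+\frac12\int\rho\Big(\theta'+\frac{P\eta}{G\rho}\Big)^2 .\tag{6}$$

We begin with the black soliton, assuming $\hat R\ge0$. Let $A_m=\sup A$. By Eq. (4),

$$v_L^2\|\eta\|^2\le\tfrac14\|\eta'\|^2+2V(\eta)\le2A_m^2F .\tag{7}$$

Since $A$ runs from $1$ to $A_m$ and back, $2A_m(A_m^2/3-1)\le\int|\eta A'|\le2A_mF/v_L$. Hence

$$A_m^2\le3+3F/v_L,\tag{8}$$

and $F$ bounds the $H^1$ norms of $\eta$ and $A-1$. By weak lower semicontinuity, $F$ attains its minimum $E_0$ under the constraint $A(0)=0$. Replacing a real $A$ by $|A|$ does not change $F$, so a minimizer solves $A''=-2UA$ for $x\ne0$. It is positive there, because a double zero is impossible.

Let $A_1,A_2$ be two finite-energy solutions, vanishing at $0$ and positive elsewhere, and put $W=A_1'A_2-A_1A_2'$. Integration by parts, as in Brezis and Oswald [13], gives

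$$\int W^2(A_1^{-2}+A_2^{-2})=\int W'\Big(\frac{A_2}{A_1}-\frac{A_1}{A_2}\Big)=-4V(\eta_1-\eta_2)\le0 .$$

Thus $A_1=A_2$. The minimizer is therefore unique and even, and $\phi=A\operatorname{sgn}x$ is a stationary solution of Eq. (2). Up to translation and phase, it is the only one with finite energy and exactly one zero. We call it the black soliton and put $\eta_0=1-\phi^2$.

Define its width by $w=2\min\{x>0:\phi^2=1/2\}$. The Cauchy–Schwarz inequality gives $E_0\ge1/w$, and clearly $w\le4\|\eta_0\|^2$. Suppose that $\hat R$ is nonincreasing for $k\ge0$, and test $F$ with $\eta_*(2v_Lx)$, where

$$\eta_*(x)=\int_1^\infty e^{1-k}\cos kx\,dk=\frac{\cos x-x\sin x}{1+x^2}.$$

Here $\sqrt{1-\eta_*}-1\in H^1$, so the gradient term is an absolute constant times $v_L$. The spectrum of the test function lies in $|k|\ge2v_L\ge k_0$, where $\hat R\le v_L^2$. Hence $V\le v_L\|\eta_*\|^2/4$ and $E_0\le Cv_L$. Equations (7) and (8) then give $w\le C/v_L$. We have proved:

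**(A)** *There is an absolute constant $C$ such that, for every response with nonincreasing spectrum,*

$$C^{-1}\le w\,v_L\le C,\qquad C^{-1}\le E_0/v_L\le C .\tag{9}$$

We turn to gray solitons. We choose an open set $\mathcal A\subset H^1$ of admissible $\eta$, and numbers $E_*,p_*$, as follows.

- If $\hat R\ge0$, take $\mathcal A=\{\sup\eta<1\}$, $E_*=E_0$ and $p_*=\pi$.
- Otherwise take $\mathcal A=\{\|\eta\|_\infty<1/2\}$. There $F\ge\|\eta'\|^2/12+V\ge c\|\eta\|_{H^1}^2$ by Eq. (3). Fix $E_*>0$ so that $F\le E_*$ implies $|\eta|\le1/4$, and take $p_*=E_*/v_L$.

In both cases, a sublevel set of $F$ below $E_*$ is bounded and stays uniformly away from the boundary of $\mathcal A$. In the first case this holds because a weak limit of translates with a zero would have $F<E_0$. Guided by Eq. (6), we define

$$e(p)=\inf_{0\ne\eta\in\mathcal A}\Big[F(\eta)+\frac{p^2}{2G(\eta)}\Big].\tag{10}$$

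This function is continuous for $p>0$, since $e(p)\le e(q)\le(q/p)^2e(p)$ for $q\ge p$. Truncating two profiles and placing them far apart gives

$$e(p)\le F(\eta)+F(\tilde\eta)+\frac{p^2}{2[G(\eta)+G(\tilde\eta)]}.\tag{11}$$

In particular, $e(p+q)\le e(p)+e(q)$.

We claim that

$$e(p)<v_Lp\quad(p>0),\qquad e(p)<E_*\quad(0<p<p_*).\tag{12}$$

With $m(k)=k^2/4+\hat R-v_L^2$, we have $0\le m\le C(k\mp k_0)^2$ and

$$F-\frac{v_L^2}2G=\frac1{4\pi}\int m|\hat\eta|^2dk+\frac18\int\frac{\eta}{1-\eta}\,(\eta'^2-4v_L^2\eta^2).$$

Take $\eta=\epsilon h(\delta x)\cos k_0x$, with a smooth bump $h\ge0$ and $\delta=\epsilon^{3/2}$. The first term is $O(\epsilon^2\delta)$. If $k_0=0$, the second is asymptotic to $-(v_L^2\epsilon^3/2\delta)\int h^3$. If $k_0>0$, its cubic part is oscillatory and $O(\epsilon^3)$, so the second term is asymptotic to

$$\frac{\epsilon^4}{64\,\delta}\,(k_0^2-12v_L^2)\int h^4 .$$

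This is negative by Eq. (3). In both cases the second term dominates, so $e(p)<v_Lp$ at $p=v_LG$. As $\epsilon\to0$ these values cover all small $p$, and subadditivity extends the inequality to all $p$.

The second claim in Eq. (12) needs further proof only when $\hat R\ge0$. For $0<\epsilon<1$, the field $\sqrt{1-\epsilon^2}\,\phi+i\epsilon$ has $E<E_0$. Its momentum $2\arccos\epsilon-2\epsilon\sqrt{1-\epsilon^2}$ covers $(0,\pi)$, as required.

Next, fix $0<p<p_*$ and a minimizing sequence $\eta_n$ for Eq. (10). We pass to subsequences freely. For small $\|\eta\|_\infty$ we have

$$F\ge(1-C\|\eta\|_\infty)\,v_L^2G/2 .\tag{13}$$

By Eq. (12), $\|\eta_n\|_\infty$ therefore cannot tend to zero. After translation, $\eta_n$ converges weakly to some nonzero $\eta\in\mathcal A$.

Choose $L_n\to\infty$ slowly, so that $\eta_n-\eta\to0$ in $L^2(|x|<L_n+1)$ and $\eta_n\to0$ in $H^1(L_n<|x|<L_n+1)$. Cutting there splits $\eta_n$ into an inner part, which tends to $\eta$ in $L^2$, and a remainder $r_n\rightharpoonup0$. The cross term in $V$ tends to zero. Put $v=p/\lim G(\eta_n)$ and $p_1=vG(\eta)$. Then $vG(r_n)\to p-p_1$, and

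$$e(p)\ge\Big(F+\frac{v^2}2G\Big)(\eta)+\lim\Big(F+\frac{v^2}2G\Big)(r_n)\ge e(p_1)+e(p-p_1).\tag{14}$$

Subadditivity forces equality throughout, and there are two possibilities.

If $p_1=p$, then $\eta_n\to\eta$ in $L^2$ and $F(\eta_n)\to F(\eta)$. Hence $\eta_n$ converges in $H^1$ to a minimizer. We call $p$ *binding* if this is the only possibility.

If $p_1<p$, then $r_n$ is a minimizing sequence for $p-p_1$, with the same $v$. Repeating the argument gives a second profile $\tilde\eta\ne0$, with $p_2=vG(\tilde\eta)$ and $e(p)=e(p_1)+e(p_2)+e(p-p_1-p_2)$. By subadditivity, $(\eta,\tilde\eta)$ gives equality in Eq. (11) at momentum $p_1+p_2$. We call it a *minimizing pair*.

A minimizer, or either member of a minimizing pair, is a critical point of $S=F-v^2G/2$. It therefore solves

$$A''=-2UA+v^2(A^{-3}-A).\tag{15}$$

With $\theta'=-v\eta/\rho$, the field $u(x-vz)$ is an exact solution of Eq. (2). For a minimizer, $e(p)\le F+(p-t)^2/2G+v_Lt$ for small $t>0$, which gives $0<v\le v_L$. The same bound holds for a pair, whose members are minimizers.

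These solutions are dark, meaning that $\min|u|<1$. Indeed, as in [9], Eq. (15) can be written

$$-\eta''/4+R*\eta-v^2\eta=|u'|^2/2+U\eta .$$

If $\eta\le0$, the right side has positive integral. The symbol on the left is nonnegative, so $\operatorname{Re}\hat\eta>0$ near $k=0$. Integrating $\eta$ against a wide Fejér kernel then gives a contradiction.

Let $\mathcal S_p$ be the set of minimizing solitons, centered at a point of least intensity. If $p$ is binding, then $\mathcal S_p$ is nonempty and compact, and the argument of Cazenave and Lions [14] applies. Inputs approaching $\mathcal S_p$ have $E\to e(p)<E_*$ and $P\to p$. Their solutions cannot leave $\mathcal A$, so they conserve $P$. At any distances $z_n$, Eq. (6) shows that their profiles $\eta_n$ form a minimizing sequence and that the last term of Eq. (6) tends to zero. After translation, a subsequence of $(\eta_n,\theta_n')$ converges in $H^1\times L^2$ to the profile of a soliton in $\mathcal S_p$. Thus $\mathcal S_p$ is orbitally stable.

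Binding momenta can be found from the ratio $e(p)/p$, a device used for mass constraints in [15]. By Eqs. (12) and (13), this ratio tends to $v_L$ as $p\to0$, and its infimum $s_*$ over $(0,p_*)$ is below $v_L$. For $s_*<s<v_L$, let $p$ be the least positive solution of $e(p)=sp$. Then $e(q)>sq$ for $0<q<p$, so Eq. (14) forces $p_1=p$. This proves:

**(B)** *Under Eq. (3), for every $s\in(s_*,v_L)$ there is a nonempty orbitally stable set of gray solitons with $E/P=s$. If $\hat R\ge0$, then $s_*\le E_0/\pi$, the ratio of the black soliton.*

From now on the response is exponential. Then $v_L=1$ for $\sigma\le1/2$, and $v_L^2=(4\sigma-1)/4\sigma^2$ otherwise [7]. Equation (15) is closed by

$$\sigma U'=-B,\qquad\sigma B'=\eta-U .\tag{16}$$

For a soliton, $Z=(A-1,A',U,B)$ vanishes at infinity, and differentiation verifies the first integral

$$A'^2+v^2\eta^2/\rho=2\eta U-U^2+B^2 .\tag{17}$$

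The exponents of the system linearized at $Z=0$ satisfy

$$\sigma^2\kappa^4-(1-4\sigma^2v^2)\kappa^2+4(1-v^2)=0,\tag{18}$$

with discriminant $(1+4\sigma^2v^2)^2-16\sigma^2$. We show that minimizing pairs do not exist, considering two cases.

Suppose first that $\sigma\le1/2$ and $1+4\sigma^2v^2\ge4\sigma$. We claim that $\eta\ge0$. The smaller root of $4\sigma^2\lambda^2-(1+4\sigma^2v^2)\lambda+1=0$ satisfies $1\le\lambda\le1/(2\sigma)$. Put $f=A-1$ and $Y=-2\lambda f-U$. Since $A^{-3}-A\ge-4f$, Eqs. (15) and (16) give

$$Y''\le(\sigma^{-2}-4\lambda)Y+4\lambda fU-f^2/\sigma^2,\qquad \sigma^{-2}-4\lambda\ge0 .$$

At a negative minimum of $Y$ we would have $B=2\sigma\lambda A'$, so $B^2\le A'^2$. Equation (17) then gives $2\eta U\ge U^2$. Hence $fU\le0$, and $f\ne0$ because $Y\ne0$. This makes $Y''<0$, which is impossible. Therefore $U\le-2\lambda f$. At a positive maximum of $f$, Eq. (15) would give $A''\ge4\lambda fA-4v^2f>0$. This proves the claim, and also $U\ge0$.

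We now compute the second variation of $S$ along $\eta$. Subtracting the vanishing first variation removes $V$:

$$S''[\eta,\eta]=\int\frac{\eta(3-\eta)}{8\rho^3}\,(\eta'^2-4v^2\eta^2).$$

The first variation along $\eta^2/\rho$ also vanishes:

$$0=\int\frac{\eta\,[(4-\eta)\eta'^2-4v^2(2-\eta)\eta^2]}{8\rho^3}+\int\frac{U\eta^2}{\rho}.$$

The difference is

$$S''[\eta,\eta]=-\int\frac{\eta\,(\eta'^2+4v^2\eta^2)}{8\rho^3}-\int\frac{U\eta^2}\rho<0 .\tag{19}$$

Rescale a minimizing pair to $(1+\alpha t)\eta$ and $(1+\beta t)\tilde\eta$. Choose $(\alpha,\beta)\ne0$ so that the total $G$ is unchanged to first order in $t$. The right side of Eq. (11) then has second derivative $\alpha^2S''[\eta,\eta]+\beta^2S''[\tilde\eta,\tilde\eta]<0$, contradicting minimality.

In the remaining case the roots of Eq. (18) form a complex quadruple or, at $v=v_L$, a double imaginary pair. The tails oscillate, and we use a splicing argument of the kind known for saddle-focus connections [16].

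By Eq. (17), $|Z|\le C|(\eta,B)|$. The plane curve $(\eta,B)$ thus avoids the origin, and its polar angle $\vartheta$ has bounded derivative. A linear mode has $\eta/B=\sigma\kappa-1/(\sigma\kappa)$, whose imaginary part has the sign of $\operatorname{Im}\kappa$. The real part of every mode therefore rotates counterclockwise. In any nonzero linear solution one conjugate pair of terms dominates as $x\to+\infty$, so its angle tends to $+\infty$.

For any $x_n\to\infty$, a subsequence of $Z(x_n+\cdot)/|Z(x_n)|$ converges locally uniformly to such a linear solution, whose projection also avoids the origin. Hence there is an $L$ such that, from every sufficiently large $x$, the angle gains at least $1$ within distance $L$. It follows that $\vartheta\to+\infty$ as $x\to+\infty$. By the symmetry $(x,B)\to(-x,-B)$, we also have $\vartheta\to-\infty$ as $x\to-\infty$.

For a minimizing pair, the right tail of $(\eta,B)$ and the left tail of $(\tilde\eta,\tilde B)$ thus wind into the origin in opposite senses. Lift them to polar coordinates and add a multiple of $2\pi$ to the second angle. The two arcs then exchange their order across a strip $r_1\le r\le r_0$, when $r_1$ is small, so they intersect. We obtain

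$$(\eta,B)(x_+)=(\tilde\eta,\tilde B)(x_-)$$

with $x_+$ and $-x_-$ arbitrarily large.

The nonlocal energy has the local representation

$$V(\eta)=\min_{b\in H^1}\frac12\int\big[(\eta-\sigma b')^2+b^2\big],\tag{20}$$

with unique minimizer $b=B$. Translate $x_\pm$ to the origin and exchange the right halves of the two curves. This preserves the total $G$ and, by Eq. (20), does not increase the total $F$. The new pair is therefore minimizing too, and its spliced functions $b$ are optimal.

Each spliced curve consequently solves Eqs. (15) and (16). Uniqueness for this system gives $\eta(\cdot+x_+)=\tilde\eta(\cdot+x_-)$. For nonzero decaying functions this cannot hold with two different values of $x_+-x_-$. Minimizing pairs are thus excluded, and we obtain:

**(C)** *For the exponential response, every $\sigma>0$ and every $p\in(0,\pi)$, the set $\mathcal S_p$ of least-energy gray solitons is nonempty and orbitally stable.*

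It remains to treat the black soliton. Put $a=\phi'(0)>0$ and

$$M=\lim_{\delta\to0}\Big[\int_{|x|>\delta}\frac{\eta_0^2}{\phi^2}\,dx-\frac2{a^2\delta}\Big].\tag{21}$$

Formally, $M$ is $dP/dv$ at $v=0$, whose sign governs stability in local media [17,18]. We first prove that $M<0$, and then deduce stability directly.

In the first step we work on $x\ge0$ and write $\eta=\eta_0$ and $q=\phi'$, so that $q'=-2U\phi$. At $v=0$ Eq. (18) has no imaginary roots, so $\eta,q,U,B$ decay exponentially. Define

$$\Phi=\tfrac14(\rho-1-\ln\rho)+\tfrac12\sigma^2U^2\ge0,\qquad\Lambda=-\Phi'.$$

Differentiating once more gives

$$\Lambda(x)=\frac{q\eta}{2\phi}+\sigma UB=\int_x^\infty\Big[\frac{q^2}2(1+\phi^{-2})+U^2+B^2\Big]>0 .\tag{22}$$

Consequently, *no point has $q\le0$, $\eta\ge0$ and $U\ge0$.* At such a point Eq. (22) would give $U>0$. Beyond it, $q<0$ and $\eta>0$ as long as $U>0$, and Eq. (22) prevents $U$ from vanishing. Then $\phi$ could not tend to $1$.

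Let $x_1\le\infty$ be the first zero of $\eta$. At a first zero of $q$ we have $U\ge0$, so this exclusion gives $q>0$ up to and including $x_1$. Equation (17) at $x=0$ gives $a^2=2U(0)-U(0)^2\le1$.

The function $q^2-a^2\eta^2$ is nonnegative at both ends of $(0,x_1)$, and its derivative is $2\eta'(U-a^2\eta)$. At an interior minimum $U=a^2\eta$, and Eq. (17) gives $q^2\ge(2a^2-a^4)\eta^2\ge a^2\eta^2$. Hence $q\ge a\eta$ on $(0,x_1)$. Changing the variable to $\phi$ in Eq. (21), we find

$$\frac M2\le-\frac2a+T,\qquad T=\int_{x_1}^\infty\frac{\eta^2}{\phi^2}\,dx .\tag{23}$$

If $x_1=\infty$, then $T=0$. Otherwise we must bound the contribution of the overshoot. A subscript $1$ will denote values at $x_1$.

By Eq. (22), $U_1B_1>0$. On $(0,x_1)$ we have $\sigma^2B''=B+\sigma\eta'<B$, so $B$ has no negative interior minimum. Also $B(0)=0$. If $B_1<0$, the minimum would be at $x_1$, giving $U_1=-\sigma B'(x_1)\ge0$, a contradiction. Thus $B\ge0$ and $U\ge U_1>0$ on $[0,x_1]$, and

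$$\sigma B_1=\int_0^{x_1}(\eta-U)\le\frac1a,\qquad a^2-q_1^2=2\int_0^{x_1}U\rho'\ge2U_1 .\tag{24}$$

Equation (17) gives $B_1^2=q_1^2+U_1^2$. Since $U_1\le1/2$, it follows that $q_1\le B_1\le a$.

Let $x_2\le\infty$ be the next zero of $\eta$, and put $y_*=\sigma U_1/B_1$. On $(x_1,x_2)$, $B$ decreases as long as $U\ge0$. Therefore $U(x_1+y)\ge U_1(1-y/y_*)$ for $y\le\min(y_*,x_2-x_1)$. The exclusion following Eq. (22) forces $x_2-x_1\ge y_*$. Integrating $\phi''\le-2U_1(1-y/y_*)$ twice gives

$$0\le\phi(x_1+y_*)-1\le q_1y_*-\tfrac23U_1y_*^2 .$$

With $\tau=\sigma U_1$, this reads $\tau^2\le\frac32\sigma q_1B_1$. By Eq. (24) and $q_1\le B_1$, it implies both $q_1/a\ge\frac23\tau^2$ and $a^{-2}\ge\frac23\sigma\tau^2$. The second inequality of Eq. (24) now yields

$$\tfrac49\tau^4+\tfrac43\tau^3\le1,\qquad\text{so}\qquad\tau<0.84 .\tag{25}$$

We have $\Lambda_1=\tau B_1$ and $\sigma B_1^2\le B_1/a\le1$. Also, $\Lambda$ decreases, so $y_*\Lambda(x_2)\le\Phi_1=\tau^2/2$. Hence

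$$a\sigma\Lambda_1\le\tau,\qquad\sqrt\sigma\,\Lambda_1\le\tau,\qquad\Lambda(x_2)\le\Lambda_1/2 .\tag{26}$$

For a zero $\xi$ of $\eta$, let

$$K=\tfrac12\int_\xi^\infty q^2(1+\phi^{-2}),\qquad H=\int_\xi^\infty B^2,\qquad I=\int_\xi^\infty2(1-\phi)\eta .$$

The integrand of $I$ is nonnegative. Integration by parts gives $\int_\xi^\infty\eta U=-K$, so integrating Eq. (17) gives $H\ge2K$. Since $K+H\le\Lambda(\xi)$, we get $K\le\Lambda/3$ and $KH\le2\Lambda^2/9$. Using $\eta=U+\sigma B'$, we then find

$$I=-\int_\xi^\infty\frac{q^2}{\phi^2}+2\sigma\int_\xi^\infty qB\le2\sigma\sqrt{2KH}\le\tfrac43\sigma\Lambda(\xi).\tag{27}$$

Suppose that beyond $x_2$ the amplitude descends to a value $\phi_m<1$. It must return to $1$, and $(1+\phi^{-2})(1+\phi)\ge4$ for $\phi\le1$. By the Cauchy–Schwarz inequality with $\xi=x_2$,

$$2(1-\phi_m)^2\le2\int_{\phi_m}^1\!\sqrt{(1+\phi^{-2})(1-\phi)\eta}\;d\phi\le\sqrt{KI}\le\tfrac23\sqrt\sigma\,\Lambda(x_2)\le\frac\tau3 .$$

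Hence $\phi_m>5/8$. The ratio of the integrands of $T$ and $I$ is $(1+\phi)/2\phi^2$. It is at most $1$ on $(x_1,x_2)$ and at most $2.08$ beyond $x_2$. Therefore

$$aT\le a\,[I(x_1)+1.08\,I(x_2)]\le\tfrac43\cdot1.54\,\tau<\tfrac74 .$$

Equation (23) gives, for every $\sigma$,

$$M<-\frac1{2a}.\tag{28}$$

We now deduce stability. Write $u=u_1+iu_2$, and let $\Delta$ be the distance from $[P]$ to $\pi$. For real $h$ with $h'\in L^2$, define

$$Q(h)=\int\big[h'^2-2(R*\eta_0)h^2\big],\qquad \ell(h)=\int h\phi',$$

$$\mathcal D(h)=\Big\|h'-\frac{h\phi'-ah(0)\eta_0}{\phi}\Big\| .$$

As in the local analysis of Gravejat and Smets [19], we expand $V$ exactly. Since $Q(\phi)=0$,

$$2(E-E_0)=Q(u_1)+Q(u_2)+2V(\eta-\eta_0).\tag{29}$$

Next expand $\mathcal D^2$ on $|x|>\delta$ and integrate by parts. The boundary terms combine with the divergent term of Eq. (21) into $\delta^{-1}\sum_\pm[h(\pm\delta)-h(0)]^2+O(\delta)$, which tends to zero. This gives

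$$Q(h)=\mathcal D(h)^2+a^2|M|\,h(0)^2-4a\,h(0)\,\ell(h).\tag{30}$$

We also need the bound

$$\|h'\|\le C\big[\mathcal D(h)+|h(0)|+|\ell(h)|\big]\qquad\text{if }h(1)=0 .\tag{31}$$

If it failed, there would be $h_n$ with $\|h_n'\|=1$ and the bracket tending to zero. Then $Q(h_n)\to0$. By exponential decay, a weak limit $h$ satisfies $2\int(R*\eta_0)h^2=1$, $Q(h)\le0$ and $h(0)=h(1)=\ell(h)=0$. Equation (30) gives $\mathcal D(h)=0$, so $h$ is a multiple of $\phi$ on each half-line. The conditions $h(1)=\ell(h)=0$ force $h=0$, a contradiction.

Let $d(u,\phi)$ be small, and let $o(1)$ denote quantities vanishing with it. The function $\operatorname{Re}[u(y)\bar u(y+1)]$ changes sign near $y=0$. A small translation and phase rotation therefore give $u_1(0)=u_2(1)=0$. Put $\epsilon=u_2(0)$, $N=\|u_2'\|+\mathcal D(u_1)$ and $J=u_1u_2'-u_2u_1'$. Then

$$[P]=\pi+\arctan\frac{u_2(-1)}{u_1(-1)}+\int_{-1}^1J-\int_{|x|>1}\frac\eta\rho\,J .$$

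The field $u$ is bounded, $|u_2|\le|x-1|^{1/2}N$, and $\|u_1'-u_1\phi'/\phi\|\le N$. Hence $\|J\|_{L^2(|x|>1)}\le CN$, and replacing $\eta/\rho$ by $\eta_0/\phi^2$ costs $o(1)N$. By exponential decay, the same is true of then replacing $u_1$ by $\phi$ and linearizing the arctangent. Integrating the result by parts, we find that the boundary terms cancel:

$$[P]=\pi-2\ell(u_2)+o(1)N .$$

Together with Eq. (31), this gives

$$|\ell(u_2)|\le\Delta+o(1)\,[\mathcal D(u_1)+\mathcal D(u_2)+|\epsilon|].$$

We insert this into Eqs. (29) and (30) and use $V\ge0$. The result is

$$\min|u|^2\le\epsilon^2\le C\,(E-E_0+\Delta^2).\tag{32}$$

Finally, consider any sequence with $\limsup E\le E_0$, $\Delta\to0$ and $\min|u_n|\to0$. After translation, a weak limit $u$ vanishes at $0$, so $E_0\le F\le E(u)\le E_0$. Thus $|u|=|\phi|$, and the phase is constant on each half-line. Both parts of the energy converge, so $u_n'\to u'$ in $L^2$ and $V(\eta_n-\eta_0)\to0$. The first inequality of Eq. (7), applied to $\eta_n-\eta_0$, gives $d(u_n,u)\to0$. The condition $[P]=\pi$ then forces $u=e^{i\alpha}\phi$.

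It follows that Eq. (32) bounds $\min|u|$ whenever $\min|u|$, $E-E_0$ and $\Delta$ are at most some fixed $\mu>0$. Along a solution, $E$ and $\Delta$ are constant and $\min|u|$ is continuous. For inputs approaching $\phi$, the quantity $\min|u|$ therefore never reaches $\mu$, and it tends to zero uniformly in $z$. The compactness just proved gives:

**(D)** *For the exponential response and every $\sigma>0$, the black soliton is orbitally stable, up to translation and phase.*

Statements (C) and (D) are the main result. They establish, for all $\sigma$, stability of the kind observed numerically in [6,7].

We can now compare (A) with the variational theory. For large $\sigma$, the energy of $\tanh Dx$ near its optimum is $2D/3+2R(0)/D^2$ to leading order, with $R(0)\propto1/\sigma$. The ansatz thus predicts the width $\sigma^{1/3}$ of [5] for all three responses. Equation (9) gives instead

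$$w\asymp\sigma^{1/2}\quad\text{(exponential)},\qquad w\asymp\frac{\sigma}{\sqrt{\ln\sigma}}\quad\text{(Gaussian)},\tag{33}$$

since the Gaussian has $v_L^2=(1+2\ln\sigma)/\sigma^2$ for $\sigma\ge1$. For these media neither $\sigma^{1/3}$ nor $\sigma$ is correct, and the ansatz overestimates the energy by an unbounded factor. The growth law depends on the decay of $\hat R$, so no single response is representative.

For the rectangular response, the background is modulationally unstable when $\sigma>4.59$ [20], so the highly nonlocal limit has no stable background. For $\sigma\le3.7$, which includes both values simulated in [5], statement (B) provides exact stable solitons of small depth.

In conclusion, an exponential nonlocal medium supports a stable black soliton, and stable gray solitons at every momentum in $(0,\pi)$, for arbitrary nonlocality. For any response with monotone spectrum, the Landau velocity fixes the width and energy of the black soliton up to absolute constants. The perturbations considered are one-dimensional, and for gray solitons stability refers to the set of minimizers, whose uniqueness we have not proved. For the Gaussian response we obtain (A) and (B), while the analogues of (C) and (D) remain open.
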